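# The complement problem for Brunnian links reduces to the one for knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mangum and Stanford proved that two Brunnian links with vanishing linking numbers are equivalent whenever their complements are homeomorphic. We give a short proof, which is the same for every number of components and needs no induction. Trefoil exteriors are attached to all but one of the boundary tori of the link exterior, and the Gordon–Luecke theorem is applied to the resulting knot exterior. No other theorem on Dehn surgery is used.

**Keywords.** Brunnian link, link complement, satellite knot, Dehn filling

---

We work in the piecewise-linear or smooth category. Links in $S^3$ are unoriented and unordered, and two links are *equivalent* if an orientation preserving homeomorphism of $S^3$ carries one onto the other. Homeomorphisms between link complements are also understood to preserve orientation. Gordon and Luecke [GL89] showed that a knot can be recovered from its complement. For links this is false, since a twist along a disk spanning an unknotted component preserves the complement and often changes the link.

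A link is *trivial* if it is the boundary of a union of disjoint disks, possibly empty. It is *Brunnian* if deleting any one component leaves a trivial link, and *homologically trivial* if all of its pairwise linking numbers vanish. Following Mangum and Stanford [MS01], we call a link with the last two properties an *HTB link*. Every knot is an HTB link, as is every Brunnian link with three or more components. The main theorem of [MS01], reproved below as Theorem 3, says that HTB links with homeomorphic complements are equivalent.

The one-component case is the knot complement theorem, so any proof must cite or reprove that theorem. The earlier arguments need considerably more. The proof in [MS01] consists of two inductions on the number of components. Besides [GL89], it uses Theorem 2.4.4 of [CGLS], on Dehn fillings with compressible boundary, and the classification of links with Seifert fibered complement [BM70]. A variant suggested by Scharlemann, and mentioned in [MS01], uses a theorem of Gabai on taut foliations. The closest later result we know is Lackenby's theorem on knots in the exterior of a trivial link [Lac19, Theorem 2.9], whose proof adapts to give a third route. That route treats two components by a theorem of Gabai [Gab89], and three or more by a theorem of Scharlemann [Sch90], both from sutured manifold theory. We will see that two elementary facts about satellite knots can replace all of these additional results.

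Let $L=K_1\cup\dots\cup K_n$ be a link. Its *exterior* $X_L$ is the complement of an open tubular neighborhood of $L$, and has one boundary torus $T_j$ for each $K_j$. A *slope* is an isotopy class of unoriented essential simple closed curves on a torus. On $T_j$, the *meridian* $\mu_j$ is the slope bounding a disk in the neighborhood of $K_j$, and the *longitude* $\lambda_j$ is the unique slope that is null-homologous in $X_{K_j}$. The meridians form a basis of $H_1(X_L)$, and with suitable orientations
$$[\lambda_j]=\sum_{k\ne j}\operatorname{lk}(K_j,K_k)\,[\mu_k].$$
So when $L$ is homologically trivial, $\lambda_j$ is the unique slope on $T_j$ that is null-homologous in $X_L$. The longitudes of such a link are therefore determined by its exterior.

As is customary, we pass from complements to exteriors (see [Edw64]), and we recall why this is allowed. A homeomorphism $h\colon S^3-L\to S^3-L'$ matches ends, and hence components. It carries the boundary of a sufficiently thin neighborhood of $K_j$ into a deleted tubular neighborhood $T^2\times\mathbb R$ of the matching component, where the image separates the two ends. The image is incompressible there, since compressing it would give a homologically nontrivial sphere. An incompressible torus in $T^2\times\mathbb R$ is isotopic to a level torus [Wal68, Corollary 3.2]. Thus, after an isotopy, $h$ restricts to a homeomorphism $X_L\to X_{L'}$.

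If $Y$ is a compact 3-manifold whose boundary is a torus, $Y(\alpha)$ denotes the *Dehn filling* obtained by attaching a solid torus in which the slope $\alpha$ bounds a disk. Theorem 2 of [GL89] states that if $K$ is a nontrivial knot in $S^3$, then $X_K(\alpha)\cong S^3$ only when $\alpha$ is the meridian. Applied to the core of a filling solid torus, it takes the following form.

> **(GL)** If $Y(\alpha)\cong S^3\cong Y(\beta)$ for distinct slopes $\alpha$ and $\beta$, then $Y$ is a solid torus.

By *capping* a boundary torus $T_j$ of $X_L$, we mean attaching a copy $E_j$ of the trefoil exterior along a homeomorphism $\partial E_j\to T_j$ that takes the meridian of the trefoil to $\lambda_j$. Any such homeomorphism is allowed, so the definition makes no reference to $\mu_j$. For example, capping one boundary torus of the Whitehead link exterior gives the exterior of a Whitehead double of the trefoil. Our first two theorems are standard properties of this construction, and we prove them in full.

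**Theorem 1.** *Capping every boundary torus of the exterior of a trivial link produces $S^3$.*

*Proof.* For the empty link there is nothing to prove. Otherwise the components lie in disjoint balls, so the exterior is the connected sum of the exteriors $V_j$ of the individual components. Each $V_j$ is a solid torus in which $\lambda_j$ bounds a disk. Hence $E_j\cup V_j$ is the filling of the trefoil exterior along its meridian, which is $S^3$. The capped manifold is the connected sum of these 3-spheres. ∎

**Theorem 2.** *Let $L$ be a nontrivial Brunnian link, and let $Y$ be obtained from $X_L$ by capping all but one of its boundary tori. Then $Y$ is not a solid torus.*

*Proof.* Call a properly embedded disk in a 3-manifold a *compressing disk* if its boundary is essential in the boundary of the manifold.

We first check that the exterior of a nontrivial Brunnian link has no compressing disk. The boundary of such a disk would be null-homologous in the exterior, and so would be the longitude of some component $K$. Then $K$ would bound a disk $\Delta$ missing the other components. Those components bound disjoint disks, because the link is Brunnian. By an isotopy supported in a ball around $\Delta$ that misses the other components, we could shrink $\Delta$ and move it off these disks. The link would then be trivial. In particular, neither $X_L$ nor any trefoil exterior $E_j$ has a compressing disk.

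Now suppose that $Y$ is a solid torus, and let $F\subset Y$ be the union of the capped tori. Choose a compressing disk $D$ for $Y$ that meets $F$ transversely in as few circles as possible. Every circle of $D\cap F$ is essential in $F$. For otherwise one of them bounds a disk $D'\subset F$ whose interior misses $D$, and we obtain fewer circles by replacing the subdisk of $D$ that it bounds with $D'$ and pushing $D'$ off $F$.

If $D$ misses $F$, it is a compressing disk for $X_L$. If it meets $F$, a circle innermost in $D$ cuts off a compressing disk for $X_L$ or for some $E_j$. Both cases contradict the first part of the proof. ∎

The theorem of Mangum and Stanford follows by choosing one set of caps for two links at once.

**Theorem 3.** *Two HTB links $L$ and $L'$ are equivalent if and only if there is an orientation preserving homeomorphism $S^3-L\to S^3-L'$.*

*Proof.* An equivalence restricts to a homeomorphism of complements. Conversely, suppose that the complements are homeomorphic, and identify $X_L$ and $X_{L'}$ with a single oriented manifold $X$. Each boundary torus $T_j$ of $X$ corresponds to a component $K_j$ of $L$ and a component $K_j'$ of $L'$, with meridians $\mu_j$ and $\mu_j'$. Both links are homologically trivial, so $K_j$ and $K_j'$ have the same longitude on $T_j$.

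If both links are trivial, they are equivalent, since they have the same number of components. By symmetry, we may therefore assume that $L$ is nontrivial.

Fix $i$, and form $Y$ from $X$ by capping every $T_j$ with $j\ne i$. Because the longitudes agree, this is a capping for both links. Thus $Y(\mu_i)$ is the exterior of $L-K_i$ with all of its boundary tori capped, and $Y(\mu_i')$ is the exterior of $L'-K_i'$ with all of its boundary tori capped. These two sublinks are trivial, so Theorem 1 gives
$$Y(\mu_i)\cong S^3\cong Y(\mu_i').$$
By Theorem 2, $Y$ is not a solid torus. Hence $\mu_i=\mu_i'$ by (GL).

This holds for every $i$. The identification of the exteriors therefore extends over the tubular neighborhoods, taking cores to cores, and the extension is an equivalence from $L$ to $L'$. ∎

In [MS01], Theorem 3 is deduced from a result on surgeries that yield $S^3$ (Theorem 2 there). That result also underlies the description, in the same paper, of all links sharing a complement with an HTB link, and the algorithm for recognizing trivial links. We have not needed it, but the same construction proves it.

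**Corollary 4.** *Let $L$ be an HTB link. If $S^3$ can be obtained by filling every boundary torus of $X_L$ along a slope other than its meridian, then $L$ is trivial.*

*Proof.* We use induction on the number $n$ of components, the case $n=1$ being (GL). Let $n\ge2$, and write the filling slopes as $\alpha_j=p_j\mu_j+q_j\lambda_j$. The filled manifold has first homology $\bigoplus_j\mathbb Z/p_j\mathbb Z$, so $p_n=\pm1$. Since $K_n$ is unknotted, surgery along $\alpha_n$ is a twist along a disk spanning $K_n$, and it turns $L-K_n$ into a link $J$ in $S^3$.

For $j<n$, the link $L-K_j$ is trivial, so twisting it along $K_n$ leaves its other components trivial. Hence $J$ is Brunnian. The curves $\lambda_j$ with $j<n$ are null-homologous in $X_L\subset X_J$, so they are the longitudes of $J$, and $J$ is homologically trivial. The meridians are unchanged, so $J$ is trivial by induction.

Form $Y$ from $X_L$ by capping $T_1,\dots,T_{n-1}$. Theorem 1, applied to $L-K_n$ and to $J$, gives $Y(\mu_n)\cong S^3\cong Y(\alpha_n)$. Then $Y$ is a solid torus by (GL), and $L$ is trivial by Theorem 2. ∎

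**Acknowledgment:**

Theorem 3 and Corollary 4 are due to Mangum and Stanford. The use of homology to match longitudes, and the twisting step in the proof of Corollary 4, are also taken from [MS01]. Capping is Schubert's satellite construction [Sch53], called splicing in [EN85]. Budney [Bud06] develops it for trivial sublinks, and Bai and Ma [BaM19] use it to construct and decompose Brunnian links. The fact that a Brunnian link is trivial once one component bounds a disk missing the others is recorded in [BW20, Lemma 2.2]. Comparing surgery on a satellite with surgery on its pattern is a classical method [Gor83], usually employed, as in [Lac19], to pass information from the pattern to the satellite. The contribution of this note is to prove Theorem 3 by passing it in the opposite direction.
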